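\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{booktabs}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\hat{\mathcal{T}}}
\newcommand{\nh}{\hat{\mathbf{n}}}
\newcommand{\Fh}{\hat{\mathbf{F}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Selection rules for vortices crossing topological interfaces in spin-2 Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive necessary and sufficient conditions for a vortex to cross an interface between magnetic phases of a spin-2 Bose-Einstein condensate without attaching a further defect. The internal structure of the interface is obtained by minimizing the five-component Gross-Pitaevskii energy, with no ansatz. An allowed connection costs an interfacial energy that grows at most logarithmically with the system radius, and every other connection costs an energy that grows at least linearly. Five of the seven classes of connections previously constructed by component phase winding at the uniaxial to biaxial nematic interface are of the second kind. Cyclic and ferromagnetic regions, by contrast, can pass every vortex to a degenerate nematic region. We show that no non-commuting pair crosses freely from a biaxial nematic to a ferromagnet, and give a continuous wave function for such a pair at the cyclic to biaxial nematic interface. For a sharp cyclic to ferromagnetic interface at constant density, we prove that $1/3$-quantum vortices cross freely when the singlet interaction is strong and cannot do so when it is weak, although the bulk phases are the same.
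\end{abstract}

\maketitle

\section{Introduction}

A vortex that meets the boundary between two ordered phases must reconcile two different broken symmetries. The problem arises for cosmic strings and domain walls~\cite{Kibble}, at the $A$--$B$ boundary of superfluid $^3$He~\cite{Finne}, and at the surface of a color superconductor~\cite{Cipriani}. Its topological setting was established by Volovik and Misirpashaev~\cite{Volovik,Misirpashaev} (see also Ref.~\cite{Trebin}): the interface has an order-parameter space of its own, whose homotopy groups decide which bulk defects can be joined. That space is an input to the classification. It has to be found from the energy.

Spinor Bose-Einstein condensates (BECs) are attractive in this respect, since their energy functional is known and interfaces can be designed through level shifts or interaction strengths~\cite{Borgh2012,Borgh2014}. The spin-2 system has ferromagnetic (FM), cyclic (C), uniaxial nematic (UN) and biaxial nematic (BN) phases~\cite{Ciobanu,Kawaguchi}. The C and BN phases host fractional and non-Abelian vortices~\cite{Semenoff,Kobayashi,Borgh2016}, and defects with their discrete symmetries have been prepared in the laboratory~\cite{Xiao}.

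The closest earlier work is that of Baio \textit{et al.}~\cite{Baio}, who wrote down interpolating spinors for pairs of these phases, built a large set of defect connections from them, and simulated the cores. Monopole cores were studied further in Ref.~\cite{BaioBorgh}. The constructions leave open whether the assumed profiles minimize the energy, and which of the connections that were not constructed are possible. Moreover, the proposed wave function for a non-commuting pair contains a discontinuity. Rigorous results on spinor ground states and domain patterns are available for spin 1~\cite{Lin,Chern}, while spin-2 ground states with uniform couplings have been computed numerically~\cite{Bao}.

Here we determine the minimum-energy interfaces and deduce selection rules that cover every pair of vortex charges. Interfaces with a nematic side are treated in the full Gross-Pitaevskii theory, for arbitrary spatial profiles of the control parameter. The C-FM interface is treated for a sharp step at constant density. There the profile of Ref.~\cite{Baio} is the ground state above an explicit strength of the singlet interaction, and fails to be so when that interaction is weak. The fractional vortices then become confined. The confinement resembles that of vortices in coherently coupled binary condensates~\cite{Son}, but the coupling responsible acts only within the interface.

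Section~\ref{sec:mf} sets up the mean-field theory and two inequalities used throughout. Section~\ref{sec:rules} states the selection rules and derives the structure of each interface. The energy bounds are proved in Sec.~\ref{sec:energy}, and Sec.~\ref{sec:end} discusses limitations and experiments.

\section{Mean-field theory of the spin-2 BEC\label{sec:mf}}

In units where $\hbar^2/2M=1$, the energy density of the five-component field $\Psi$ is $|\nabla\Psi|^2+W$, with~\cite{Kawaguchi}
\begin{align}
W={}&-\mu n-pF_z+q\,\Psi^\dagger\hat F_z^2\Psi\nonumber\\
&+\frac{c_0}{2}n^2+\frac{c_1}{2}F^2+\frac{c_2}{10}S^2-W_{\min}.
\label{eq:W}
\end{align}
Here $n=\Psi^\dagger\Psi$, the spin density is $\mathbf F=\Psi^\dagger\Fh\Psi$ with $F=|\mathbf F|$, and $S=|(\T\Psi)^\dagger\Psi|$ is the singlet amplitude. Time reversal acts as $(\T\Psi)_m=(-1)^m\Psi_{-m}^*$. The coefficients are piecewise continuous functions of $z$, constant outside a finite interval. We assume that the quartic terms are uniformly positive and that the bulk densities are nonzero. The constant $W_{\min}(z)$ makes the minimum of $W$ zero at each $z$.

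For $p=q=0$ the uniform ground state is one of the following~\cite{Ciobanu,Kawaguchi}. It is FM, with $F=2n$, for $c_1<\min(0,c_2/20)$. It is C, with $F=S=0$, for $c_1,c_2>0$. It is nematic, with $S=n$, for $c_2<0$ and $c_1>c_2/20$. The FM and C states each form one orbit of $G=\mathrm U(1)\times\mathrm{SO}(3)$. The nematic states form a larger degenerate set $(S^4\times S^1)/\mathbb Z_2$, which we call N and which contains both UN and BN~\cite{Song,Turner}.

Spinors with $\T a=a$ are called real. They may be identified with real traceless symmetric $3\times3$ matrices. The singular-value decomposition of the real and imaginary parts of $\Psi$ gives
\begin{equation}
\Psi=e^{i\tau}(\lambda_1a+i\lambda_2b),\qquad\lambda_1\ge\lambda_2\ge0,
\label{eq:svd}
\end{equation}
with $a,b$ real and orthonormal, so that $n=\lambda_1^2+\lambda_2^2$ and $S=\lambda_1^2-\lambda_2^2$. For a unit vector $\nh$ we have $|\nh\cdot\mathbf F|=2\lambda_1\lambda_2|a^\dagger(\nh\cdot\Fh)b|\le4\lambda_1\lambda_2$. This gives the familiar bound
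\begin{equation}
S^2+F^2/4\le n^2.
\label{eq:upper}
\end{equation}
When $F\ne0$, equality requires that only $m=\pm2$ be occupied along $\mathbf F$.

A second inequality follows from the traceless tensor $N_{ij}=\frac12\Psi^\dagger\{\hat F_i,\hat F_j\}\Psi-2n\delta_{ij}$. There are three two-body channels, so the quartic invariant $\tr N^2$ is a linear combination of $n^2$, $F^2$ and $S^2$. Evaluation on the C, FM and BN states gives $\tr N^2=\frac32(F^2+4S^2)$. Any traceless symmetric tensor obeys $(\nh\cdot N\nh)^2\le\frac23\tr N^2$, and therefore
\begin{equation}
\big[\Psi^\dagger(\nh\cdot\Fh)^2\Psi-2n\big]^2\le F^2+4S^2.
\label{eq:lower}
\end{equation}
Equality holds only when $N$ is uniaxial about $\nh$.

A vortex charge is a conjugacy class of the fundamental group of the bulk order-parameter space~\cite{Mermin}. We write $(w,\sigma)$ for a phase winding $2\pi w$ combined with a spin rotation $2\pi\sigma$ about a symmetry axis. Where all spin rotations are symmetries, $\sigma$ matters only modulo 2. In the FM phase the charge is the winding $k$ of $e^{ik\varphi}|2\rangle$. It is defined modulo 4, unless $p$ fixes the spin axis. In N the only charge is $w\in\mathbb Z/2$, which is half the winding of $(\T\Psi)^\dagger\Psi$.

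At zero field, UN and BN are distinct phases only if something lifts the nematic degeneracy. We model this, where stated, by adding to $W$ the pinning term
\begin{equation}
c_3S^4h(a),\qquad c_3>0,
\label{eq:pin}
\end{equation}
with $a$ from Eq.~\eqref{eq:svd}. The choice $h=(\tr a^3)^2$ selects BN, and $h=\frac16-(\tr a^3)^2$ selects UN. Only the non-negativity and the zero set of this term are used.

\section{Interface ground states and vortex connections\label{sec:rules}}

Let $\M_\pm$ be the sets of bulk minima of $W$ at $z\to\pm\infty$. An interface ground state is a profile $\psi(z)$ that minimizes
\begin{equation}
\E[\psi]=\int\big(|\psi'|^2+W\big)\,dz,
\end{equation}
and we denote the minimum by $\E_0$. A minimizing sequence is bounded in $H^1$ on finite intervals. A subsequence thus converges locally uniformly, and the limit is a ground state by lower semicontinuity and $W\ge0$. The pairs $(\psi(-\infty),\psi(+\infty))$ of all ground states form the interface manifold $\M_I\subset\M_-\times\M_+$.

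Consider now a continuously differentiable field around a vortex, at transverse radii $1\le\rho\le R$ in a fixed unit of length. We say that it connects the charges $\gamma_-$ and $\gamma_+$ if two conditions hold in the layers $L\le\pm z\le L+1$. The field lies within a small distance $\epsilon$ of $\M_\pm$, and its projection onto $\M_\pm$ has charge $\gamma_\pm$ on circles about the axis. Nothing is assumed about the field between the layers. Its interfacial energy is
\begin{equation}
\Delta E=\int d^2\rho\,\Big\{\E[\Psi]-\E_0+\int_{|z|\le L+1}\!\!|\nabla_\perp\Psi|^2dz\Big\}.
\label{eq:DE}
\end{equation}
This is the excess over the defect-free interface, omitting only the flow energy of the vortex lines outside the layers.

\textit{Main result}---Take any interface in Table~\ref{tab:rules}, under the conditions given in its subsection below, with $\epsilon$ small and $L$ large. There are constants $\kappa,\delta>0$, independent of $R$, such that
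\begin{subequations}\label{eq:main}
\begin{align}
\inf\Delta E&\le\kappa\ln R&&\text{if $(\gamma_-,\gamma_+)$ is listed},\label{eq:free}\\
\inf\Delta E&\ge\delta\,(R-1)&&\text{otherwise}.\label{eq:tether}
\end{align}
\end{subequations}
The constant $\kappa$ depends on the charges. We call the first kind of connection \textit{free}. The second is \textit{tethered}, since it carries at least the energy of a line defect running along the interface.

\begin{table*}
\caption{All free vortex connections. Charges are understood up to conjugation, and a rotation about an axis includes the trivial rotation. An asterisk indicates that the nematic phase is selected by Eq.~\eqref{eq:pin}.\label{tab:rules}}
\begin{tabular}{lll}
\toprule
Interface & Varied & Necessary and sufficient condition\\
\midrule
UN-BN & $q$ & equal $w$\\
C-UN & $q$ & equal $w$\\
C-BN & $q$ & equal $w$; C rotation about a twofold axis, with $\sigma_{\rm C}\equiv\sigma_{\rm BN}\pmod 2$\\
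C-N & $c_2$ & none: every pair is free\\
C-BN$^*$ & $c_2$ & equal integer $w$ and equal element of the quaternion group $Q_8$\\
C-UN$^*$ & $c_2$ & equal integer $w$; the UN director may reverse only if the C rotation is by $\pi$\\
FM-N & $c_1$, $p$ & none: every pair is free\\
FM-BN$^*$ & $c_1$, $p$ & BN rotation about the fourfold axis, with $k\equiv w-2\sigma\pmod 4$\\
C-FM, under Eq.~\eqref{eq:threshold} & $c_1$, $p$ & C rotation about a threefold axis, with $k\equiv w-2\sigma\pmod 4$\\
\bottomrule
\end{tabular}
\end{table*}

In this section we find $\M_I$ and show that the listed pairs are exactly those represented by loops in it. Section~\ref{sec:bounds} then proves Eq.~\eqref{eq:main}.

Our main tool adapts the mass redistribution of Lin and Chern~\cite{Lin}. For a Hermitian matrix $0\le A\le1$ and $B=1-A$, put $u=(\psi^\dagger A\psi)^{1/2}$ and $v=(\psi^\dagger B\psi)^{1/2}$. The Cauchy-Schwarz inequality gives
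\begin{equation}
u'^2+v'^2\le|\psi'|^2.
\label{eq:CS}
\end{equation}
For $u,v>0$, equality holds exactly when
\begin{equation}
A\psi'=(u'/u)A\psi,\qquad B\psi'=(v'/v)B\psi.
\label{eq:CSeq}
\end{equation}
We replace a ground state $\psi$ by $\bar\psi=ue_1+ve_2$, with fixed orthonormal spinors $e_{1,2}$ chosen so that $W$ does not increase. Then $\bar\psi$ is a ground state too, and the kinetic and potential inequalities are equalities almost everywhere. The amplitudes solve equations of the form $u''=U(z)u$ and $v''=V(z)v$. Being non-negative and not identically zero, they are positive everywhere.

We also use uniqueness for the initial-value problem: two ground states coincide if their values and first derivatives agree at one point.

\subsection{Quadratic level shift (UN-BN and C-UN/BN)\label{sec:q}}

Let $p=0$ and $c_1>c_2/20$, with $c_2$ of fixed sign and $q(z)$ arbitrary. For $c_2<0$, opposite signs of $q$ in the two bulk regions give a UN-BN interface. For $c_2>0$ we take $q=0$ on the C side, and $|q|$ large enough on the other side to make it UN ($q>0$) or BN ($q<0$). With $q\ne0$ the UN states form a circle. The BN states then form a torus, parametrized by the phases of the $m=\pm2$ components.

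Choose $A=\hat F_z^2/4$, which preserves the density and the Zeeman energy. Equations~\eqref{eq:upper} and~\eqref{eq:lower} become
\begin{equation}
(u^2-v^2)^2\le S^2+F^2/4\le(u^2+v^2)^2.
\label{eq:sandwich}
\end{equation}
The spin-dependent interaction is
\begin{equation}
\frac{c_2}{10}\Big(S^2+\frac{F^2}{4}\Big)+\frac12\Big(c_1-\frac{c_2}{20}\Big)F^2.
\end{equation}
At given $u,v$ it is therefore smallest when $F=0$ and $S=|u^2\pm v^2|$, with the upper sign for $c_2<0$. These values are attained by
\begin{equation}
\psi=\Big(\frac{ue^{i\chi_2}}{\sqrt2},\,0,\,ve^{i\chi_0},\,0,\,\frac{ue^{i\chi_{-2}}}{\sqrt2}\Big)^{\rm T},
\label{eq:qprofile}
\end{equation}
with constant phases and
\begin{equation}
\chi\equiv\chi_2+\chi_{-2}-2\chi_0=\begin{cases}0,&c_2<0,\\ \pi,&c_2>0.\end{cases}
\label{eq:lock}
\end{equation}

There are no other ground states. By Eq.~\eqref{eq:CSeq}, $A\psi/u$ and $B\psi/v$ are constant. A nonzero $m=\pm1$ component would be proportional to both $u$ and $v$, which is impossible because $u/v$ differs between the bulk phases. Next, $F_z=0$ gives $|\psi_2|=|\psi_{-2}|$. Finally, $S=|u^2e^{i\chi}+v^2|$ gives Eq.~\eqref{eq:lock}.

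\textit{Selection rule}---The manifold $\M_I$ is the torus defined by Eq.~\eqref{eq:lock}. Windings $\chi_m=k_m\varphi$ describe a loop in it exactly when
\begin{equation}
k_2+k_{-2}=2k_0.
\label{eq:qrule}
\end{equation}
The loop has $w=k_0$ on both sides and, on a BN or C side, $\sigma=(k_{-2}-k_2)/4$. For the C phase the $z$ axis is a twofold axis, and every C vortex with integer $w$ is conjugate to such a loop. This yields the first three rows of Table~\ref{tab:rules}.

\textit{Terminating and fractional vortices}---Of the seven UN-BN classes in Table~I of Ref.~\cite{Baio}, only the penetrating phase vortex and the terminating spin vortex satisfy Eq.~\eqref{eq:qrule}. Baio \textit{et al.} noticed that their terminating phase vortices contain C regions at the interface. Equation~\eqref{eq:tether} shows that no relaxation of the field can reduce the cost to that of a localized core. The same is true of every connection involving a BN vortex with half-integer $w$.

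\subsection{Cyclic to nematic (C-N)\label{sec:CN}}

Let $p=q=0$ and $c_1>0$, and let $c_2(z)$ have opposite signs in the two bulk regions. We now preserve the singular values in Eq.~\eqref{eq:svd}, and hence $n$ and $S$. They obey $\lambda_1'^2+\lambda_2'^2\le|\psi'|^2$, since the Euclidean distance between the ordered singular values of two matrices is at most their Frobenius distance~\cite{Mirsky}. Replacing $a$ and $b$ by a fixed pair with $F=0$ therefore cannot raise the energy, and every ground state has $F=0$.

The ratio $\lambda_2/\lambda_1$ passes from 1 to 0 across the interface. Where $\lambda_1>\lambda_2>0$, the decomposition is differentiable and
\begin{align}
|\psi'|^2={}&\lambda_1'^2+\lambda_2'^2+|\lambda_1a'-\tau'\lambda_2b|^2\nonumber\\
&+|\lambda_2b'+\tau'\lambda_1a|^2.
\end{align}
The last two terms vanish in a ground state. At such a point $\psi$ has the same value and derivative as the ground state obtained by freezing $\tau$, $a$ and $b$, so the two coincide. With $u,v=(\lambda_1\pm\lambda_2)/\sqrt2$, $\zeta=e^{i\tau}(a+ib)/\sqrt2$ and $\vartheta=2\tau$, all ground states are thus
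\begin{equation}
\psi=u(z)\,\zeta+v(z)\,e^{i\vartheta}\,\T\zeta.
\label{eq:transparent}
\end{equation}
Here $\zeta$ is any unit C spinor and $\vartheta$ is any phase. We have $v\to0$ on the C side and $v/u\to1$ on the nematic side.

\textit{A transparent interface}---It follows that $\M_I\cong\M_{\rm C}\times S^1$. Since $(\T\psi)^\dagger\psi=2uve^{i\vartheta}$, the nematic charge is set by $\vartheta$ alone, and every pair of charges is free. Indeed, any configuration of C vortices $\zeta(x,y)$ may be inserted in Eq.~\eqref{eq:transparent}, including non-commuting fractional ones. For example,
\begin{equation}
\Psi=\frac1{\sqrt3}\big(ue^{i\varphi},\,-\sqrt2v,\,0,\,\sqrt2u,\,ve^{-i\varphi}\big)^{\rm T}
\label{eq:third}
\end{equation}
is a $1/3$-quantum vortex that ends on a nematic texture with no mass circulation. The texture alternates between UN and BN states around the axis.

\textit{Pinned nematic phases}---The term~\eqref{eq:pin} is non-negative and vanishes on those states~\eqref{eq:transparent} whose matrix $a$ is of the selected type. These are therefore exactly the new ground states. The condition $F=0$ means that $a$ and $b$ commute. Their common symmetry is the group $D_2$ of $\pi$ rotations about the three principal axes, with no accompanying phase. Hence
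\begin{equation}
\M_I=G/D_2,\qquad\pi_1(\M_I)=\mathbb Z\times Q_8.
\end{equation}
This space covers both $\M_{\rm C}$ and $\M_{\rm BN}$, so its fundamental group embeds in both bulk groups. On a UN side, the $\pi$ rotation about the director becomes trivial and the other two reverse the director. This gives the starred C-BN and C-UN rows. Fractional mass circulation is now tethered, while non-Abelian spin vortices remain free.

\textit{A non-commuting pair crossing the interface}---Neighboring eigenvalue crossings of a real symmetric matrix carry anticommuting quaternion charges, as is known from band theory~\cite{Wu}. We use this to write the pair in closed form. Let $P_1,P_2,P_3$ be the spectral projectors, in order of increasing eigenvalue, of
\begin{equation}
H(x,y)=\begin{pmatrix}x&y&y\\y&d&0\\y&0&-d\end{pmatrix},\qquad d>0.
\end{equation}
For $y\ne0$ the eigenvalues strictly interlace $\pm d$. For $y=0$ they are $x$, $d$ and $-d$. The projectors are thus analytic and single valued except at $(\pm d,0)$. The same holds for
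\begin{equation}
\Psi=\lambda_1(z)\frac{P_1-P_3}{\sqrt2}+i\lambda_2(z)\frac{P_1-2P_2+P_3}{\sqrt6},
\label{eq:pair}
\end{equation}
which is a C-BN ground state along every vertical line other than the two cores.

Near $(d,0)$ the two upper levels are governed by a $2\times2$ block whose traceless part $((x-d)/2,\,y)$ winds once. The eigenframe therefore turns by $\pi$ about its first axis around this point. Around $(-d,0)$ it turns by $\pi$ about its third axis. The two charges anticommute in $Q_8$, and so fail to commute in both bulk phases.

\subsection{Ferromagnetic to nematic (FM-N)\label{sec:FN}}

Let $q=0$ and $c_2<0$. The profiles $c_1(z)$ and $p(z)\ge0$ are arbitrary, provided that one bulk is nematic with $p=0$ and the other is FM. We assume that $p$ either vanishes identically or is positive in the FM bulk.

Take $A=\frac12+\frac14\nh\cdot\Fh$, with $\nh$ the local direction of $\mathbf F$, so that $u^2,v^2=(n\pm F/2)/2$. Because $F'=\nh\cdot\mathbf F'$, the variation of $\nh$ does not enter $u'$ or $v'$, and Eq.~\eqref{eq:CS} still holds. It also holds almost everywhere on the set $F=0$, where $u=v=\sqrt{n/2}$. The state $\bar\psi=u|2\rangle+v|{-2}\rangle$ has the same $n$ and $F$ as $\psi$. It saturates Eq.~\eqref{eq:upper} and maximizes $F_z$, so $W$ does not increase.

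At a point in the FM bulk, equality in Eq.~\eqref{eq:upper} forces $\psi=ue_1+ve_2$, where $e_{1,2}$ are the $m=\pm2$ states along $\nh$ up to phases. If $p>0$ there, then also $\nh=\hat{\mathbf z}$. Adding the two equations~\eqref{eq:CSeq} gives $\psi'=u'e_1+v'e_2$. By uniqueness, $\psi$ is a symmetry transform of $\bar\psi$. All ground states again have the form~\eqref{eq:transparent}, now with $\zeta$ any unit FM ground-state spinor, and every pair of FM and N charges is free.

\textit{Biaxial nematic side}---The nematic end of each ground state is BN, with its fourfold axis along the magnetization. Pinning to BN therefore leaves $\M_I$ unchanged. It is a torus bundle over the sphere of directions $\nh$, or a single torus when $p$ fixes $\nh$. Since the sphere is simply connected, every loop can be deformed to one with fixed $\nh$ and windings $k_{\pm2}$. Its charges are
\begin{equation}
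w=\frac{k_2+k_{-2}}2,\quad\sigma=\frac{k_{-2}-k_2}4,\quad k=k_2=w-2\sigma.
\end{equation}
As $\sigma$ is defined modulo 2, we obtain the FM-BN row of Table~\ref{tab:rules}.

\textit{Obstruction to non-commuting pairs}---The group $\pi_1(\M_I)$ is Abelian, so no non-commuting pair can cross freely. In particular, the $(1/2,1/2)$ vortex reverses the fourfold axis, to which the magnetization gives an orientation. It is tethered for every choice of FM charge. So is the total charge of the $(1/2,1/4)$ and $(1/2,1/2)$ pair considered in Ref.~\cite{Baio}.

The discontinuity in the wave function given there thus reflects a real obstruction as long as the nematic phase is held biaxial. Without pinning the obstruction is absent, because the field can pass through other nematic states.

\subsection{Cyclic to ferromagnetic (C-FM)\label{sec:CF}}

For this interface we work at constant density, as is appropriate when $c_0\gg|c_1|,c_2$. We set $n=1$, and write $\zeta$, $f$ and $s$ for $\Psi$, $F$ and $S$. Let $q=0$ and $c\equiv c_2/10>0$, and let the other parameters jump at $z=0$. The C side, $z<0$, has $c_1=c_1^->0$ and $p=0$. The FM side has $c_1=c_1^+$ and $p\ge0$, with $p>2c_1^+$. Then $W\ge W_0(f)+cs^2$ everywhere, where
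\begin{equation}
W_0=\min\Big\{\frac{c_1^-f^2}2,\ (2-f)\Big[p-\frac{c_1^+(2+f)}2\Big]\Big\}.
\end{equation}
The first entry increases with $f$ and the second decreases. They cross at one value $f_*\in(0,2)$.

The candidate of Ref.~\cite{Baio} is the threefold-symmetric family
\begin{equation}
\zeta=\frac1{\sqrt3}\big(\sqrt{1+f},\,0,\,0,\,\sqrt{2-f},\,0\big)^{\rm T},
\label{eq:Z3}
\end{equation}
which has $s=0$ and $|\zeta'|^2=f'^2/4V_0$, with $V_0=(2-f)(1+f)$. Its lowest energy is
\begin{equation}
\E_3=\int_0^2\sqrt{W_0/V_0}\,df,
\end{equation}
reached when $f'=2\sqrt{W_0V_0}$ and $f(0)=f_*$. We show that this profile and its symmetry transforms are the only ground states if
\begin{equation}
c_2\ge\frac{10\,c_1^-f_*}{(2-f_*)(1+f_*)}.
\label{eq:threshold}
\end{equation}
For a simple sign reversal of $c_1$ at $p=0$, we have $f_*=\sqrt2$ and the condition is $c_2\ge10|c_1|$.

\textit{Lower bound}---Quantize along the local spin direction $\nh$. Let $V$ be the variance of $\nh\cdot\Fh$, and put
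\begin{equation}
X=V-V_0=\langle(\nh\cdot\Fh)^2\rangle-2-f.
\end{equation}
From $f'=2\,\mathrm{Re}\,\zeta'^\dagger(\nh\cdot\Fh-f)\zeta$ we have
\begin{equation}
|f'|\le2\sqrt V\,|\zeta'|.
\label{eq:speed}
\end{equation}
Equation~\eqref{eq:lower} reads $X^2+2fX\le4s^2$, so that $s^2>fX/2$ whenever $X>0$.

The ratio $2W_0/fV_0$ increases below $f_*$ and decreases above it. Condition~\eqref{eq:threshold} therefore states that $cfV_0\ge2W_0$ for all $f$. For $0<f<2$ it follows that $cs^2V_0\ge W_0X$, or
\begin{equation}
(W_0+cs^2)V_0\ge W_0V,
\label{eq:calib}
\end{equation}
with equality only if $X=s=0$. The standard completion of the square~\cite{Modica} now gives
\begin{equation}
\E\ge\int2\sqrt{W_0+cs^2}\,|\zeta'|\,dz\ge\int\sqrt{\frac{W_0}{V_0}}\,|f'|\,dz\ge\E_3.
\label{eq:bps}
\end{equation}

\textit{Uniqueness}---Equality requires $f'=2\sqrt{W_0V_0}$, $f(0)=f_*$ and $X=s=0$. The last condition saturates Eq.~\eqref{eq:lower}, so $N$ is uniaxial about $\nh$.

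Regard $\zeta$ as a symmetric state $Q_{mm'}$ of two spin-1 particles. Their one-particle density matrix $\varrho=QQ^*$ is linear in $1$, $\mathbf F$ and $N$, and is hence diagonal. With $p_m=|\zeta_m|^2$, its entries are
\begin{equation}
r_{\pm1}=p_{\pm2}+\frac{p_{\pm1}}2+\frac{p_0}6,\qquad r_0=\frac{p_1+p_{-1}}2+\frac{2p_0}3.
\end{equation}
They satisfy $r_1-r_{-1}=f/2$ and $4(r_{-1}-r_0)=X=0$, so $r_1$ is nondegenerate. The identity $\varrho Q=Q\varrho^*$ then forces $Q_{1,0}=Q_{1,-1}=0$, that is, $\zeta_1=\zeta_0=0$. Now $r_{-1}=r_0$ gives $\zeta_{-2}=0$.

Thus $\zeta$ has the form~\eqref{eq:Z3} up to phases, and equality in Eq.~\eqref{eq:speed} fixes $\zeta'$. We apply uniqueness at a point $z>0$, where $\nh=\hat{\mathbf z}$ if $p>0$. This identifies the whole profile.

\textit{Selection rule}---As in Sec.~\ref{sec:FN}, every loop in $\M_I$ reduces to windings $k_2,k_{-1}$ at fixed $\nh$, which is a threefold axis of the C state. The charges are $w=(k_2+2k_{-1})/3$, $\sigma=(k_{-1}-k_2)/3$ and $k=k_2=w-2\sigma$. This is the last row of Table~\ref{tab:rules}. Every fractional C vortex has a free FM partner. The C vortices involving a $\pi$ rotation have none.

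\section{Energy of the vortex connections\label{sec:energy}}

\subsection{Free and tethered vortices\label{sec:bounds}}

\textit{Upper bound}---Suppose that a smooth loop in $\M_I$ represents $(\gamma_-,\gamma_+)$. Fix one pair of ground-state amplitudes, and choose $L$ so that the profile is within $\epsilon$ of its limits for $|z|\ge L$. Let the phases and orientation follow the loop as functions of $\varphi$. Every vertical line is then a ground state, and
\begin{equation}
\Delta E=\ln R\int_0^{2\pi}\!d\varphi\int_{|z|\le L+1}|\partial_\varphi\Psi|^2dz.
\end{equation}
This proves Eq.~\eqref{eq:free}.

\textit{Lower bound}---We give the argument for any compact smooth submanifold $\M\subset\M_-\times\M_+$. Choose $r>0$ so that the nearest-point projections onto $\M$ and onto $\M_-\times\M_+$ are continuous within distance $r$ of these sets. Take $\epsilon<r/2$, and suppose that every ground state has the following property.
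\begin{quote}
(P) Whenever $\psi(z_\pm)$ lie within $\epsilon$ of $\M_\pm$, the pair $(\psi(z_-),\psi(z_+))$ lies within $r/3$ of $\M$.
\end{quote}
Each interface of Sec.~\ref{sec:rules} satisfies (P) with $\M=\M_I$ for small $\epsilon$. Indeed, its ground states are combinations of two fixed spinors, whose amplitudes are continuous functions of the local field and are constant on each of $\M_\pm$. A value $\psi(z_\pm)$ close to $\M_\pm$ is therefore close to $\psi(\pm\infty)$.

There exists $0<\delta\le r^2/4$ such that (P), with $r/2$ in place of $r/3$ and with $L\le\pm z_\pm\le L+1$, holds for every profile with $\E<\E_0+\delta$. Otherwise a minimizing sequence of counterexamples would converge locally uniformly, along a subsequence, to a ground state violating (P).

Now take a circle of radius $\rho\ge1$, with arc length $l$. Suppose that the line integral of the braces in Eq.~\eqref{eq:DE} around it is less than $\delta$. By averaging over the height, there is a $t\in[L,L+1]$ for which the loop $Y(l)=(\Psi(l,-t),\Psi(l,t))$ satisfies
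\begin{equation}
\oint|\partial_lY|^2dl<\delta.
\end{equation}
Along any arc of unit length, $Y$ then changes by less than $\sqrt\delta\le r/2$. Each such arc also contains a point with $\E<\E_0+\delta$, where $Y$ is within $r/2$ of $\M$. Hence the entire loop is within $r$ of $\M$.

Move $Y$ along straight segments to its projection on $\M$, and project this motion onto $\M_-\times\M_+$. The result is a homotopy from a loop with charges $(\gamma_-,\gamma_+)$ to a loop in $\M$. If no loop in $\M$ has these charges, every circle must contribute at least $\delta$. Integration over $\rho$ proves Eq.~\eqref{eq:tether}.

\subsection{Confinement of fractional vortices at the C-FM interface\label{sec:weak}}

We return to the step of Sec.~\ref{sec:CF} with $p=0$, and prove that \textit{for all sufficiently small $c_2>0$, every C vortex with fractional $w$ is tethered}, whatever the FM charge. The reason is that the interface then passes close to a BN state, which aligns the magnetization with a twofold axis of the tetrahedron.

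Below, $c\to0$ at fixed $c_1^\pm$, and $K$ denotes constants independent of $c$. The function $W_0$ is bounded above and below by multiples of $\min(f^2,2-f)$. Write $f=2\sin2\Theta$ and $s=\cos2\theta$. Then $|\Theta'|\le|\zeta'|$ by Eq.~\eqref{eq:speed} and $V\le4-f^2$, and $|\theta'|\le|\zeta'|$ by the singular-value bound of Sec.~\ref{sec:CN}.

\textit{Trial profile}---Go from C to BN along the family of Sec.~\ref{sec:CN}, and then from BN to FM along that of Sec.~\ref{sec:FN}. Move at speed $|\zeta'|=\sqrt W$, with $f(0)=f_*$. This gives
\begin{align}
\E_0&\le\sqrt c+\int_0^{\pi/4}2\sqrt{W_0+c\cos^22\Theta}\,d\Theta\nonumber\\
&=\E_2+\sqrt c\,[1+o(1)],
\label{eq:trial}
\end{align}
by dominated convergence, where
\begin{equation}
\E_2=\int_0^2\sqrt{\frac{W_0}{4-f^2}}\,df<\E_3.
\end{equation}
The first line is also at most $\E_2+2\sqrt c$. For a sign reversal of $c_1$ the integrals are elementary: $\E_2=4-2\sqrt2\approx1.172$ and $\E_3\approx1.408$, in units of $\sqrt{|c_1|/2}$. The profile~\eqref{eq:Z3} is therefore not a ground state for $c_2\le|c_1|/15$.

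\textit{Division of a ground state}---Put $f_0=c^{1/3}$. Let $z_0$ be the last point with $f=f_0$, and $z_1$ the first later point with $f=2-f_0^2$. Between them $\sqrt{W_0}\ge f_0/K$, and the energy of this segment is at least
\begin{equation}
\int_{z_0}^{z_1}\!2\sqrt{W_0}\,|\zeta'|\,dz\ge\E_2-Kf_0^2+\frac{f_0}K\int_{z_0}^{z_1}\!(|\zeta'|-\Theta')\,dz.
\end{equation}
Compare this with Eq.~\eqref{eq:trial}, noting that $f_0^2\ll\sqrt c\ll f_0$. The last integral is $o(1)$, so the segment has length at most $\pi/4+o(1)$ in spinor space. The two remaining tails have total energy at most $\sqrt c\,[1+o(1)]$. In particular, $f=o(1)$ for all $z\le z_0$, and $f=2-o(1)$ for all $z\ge z_1$.

\textit{Ferromagnetic tail}---The spin current $\mathrm{Im}\,\zeta^\dagger\Fh\zeta'$ is conserved, and it vanishes because the energy is finite. Hence $\mathbf F'=2\zeta^\dagger\Fh\zeta'$. Quantizing along $\nh$ and using $|\hat F_+\zeta|^2\le6(2-f)$, we find
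\begin{equation}
f|\nh'|=2|(\hat F_+\zeta)^\dagger\zeta'|\le2\sqrt{6(2-f)}\,|\zeta'|.
\end{equation}
The total rotation of $\nh$ for $z\ge z_1$ is thus at most $K$ times the tail energy. It stays within $o(1)$ of a fixed direction $\nh_1$.

\textit{Middle segment}---Quantize along $\nh_1$. The length bound gives $p_2\ge\frac12-o(1)$ for all $z\ge z_0$. We also have $f\ge\nh_1\cdot\mathbf F\ge3p_2-p_{-2}-1$, so that $p_{-2}\ge\frac12-f-o(1)$. Any state with small $f$ in this range is therefore close to a BN state with fourfold axis $\nh_1$. This applies to $\zeta(z_0)$, with error $o(1)$.

\textit{Cyclic tail}---This tail avoids a fixed neighborhood of the UN states. To see this, note that leaving a fixed neighborhood of BN, in which $s\ge1/2$, costs at least $\sqrt c/K$. Continuing from within a distance $\eta$ of UN to $s=0$ costs at least
\begin{equation}
2\sqrt c\int_\eta^{\pi/4}\cos2\theta\,d\theta\ge(1-2\eta)\sqrt c.
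\end{equation}
For a small fixed $\eta$, the sum exceeds the available energy.

A state with $f=0$ is a complex matrix that is diagonal in a real orthonormal frame. Unless the state is UN, the three axes of the frame are unique. For a C state they are the twofold axes, and for a BN state they include the fourfold axis. Away from UN the set $f=0$ is a smooth manifold, at a distance at most $Kf$ from $\zeta$. This is because the gradient $2(\hat{\mathbf e}\cdot\Fh)\zeta$ of $\hat{\mathbf e}\cdot\mathbf F$ is nonzero there for every unit vector $\hat{\mathbf e}$.

Let $\tilde\zeta$ be the nearest point to $\zeta$ on this manifold. Its velocity is the tangential part of $\zeta'$, up to an error $Kf|\zeta'|$. The vanishing spin current makes $\zeta'$ orthogonal to the rotation directions $-i\hat F_j\zeta$, which differ from $-i\hat F_j\tilde\zeta$ by at most $Kf$. The latter are off-diagonal in the frame, and so are orthogonal to changes of the eigenvalues. The frame of $\tilde\zeta$ therefore turns at a rate at most $Kf|\zeta'|$, and its total rotation is at most $K$ times the tail energy. For all $z\le z_0$ it has an axis within $o(1)$ of $\nh_1$.

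\textit{Consequence for vortices}---If $\zeta(z_-)$ is within a small $\epsilon$ of $\M_{\rm C}$, then $z_-\le z_0$ by the result for the middle segment. If $\zeta(z_+)$ is within $\epsilon$ of $\M_{\rm FM}$, then either $z_+\ge z_1$, or the path from $z_+$ to $z_1$ has length at most $K\epsilon+o(1)$. In both cases its magnetization is within $K\epsilon+o(1)$ of $\nh_1$.

Let $\M$ consist of all pairs of C and FM states in which the magnetization points along a twofold axis of the tetrahedron. We have shown that (P) holds for this $\M$, if first $\epsilon$ and then $c$ are chosen small enough. A loop in $\M$ returns that axis to itself, whereas every fractional C vortex permutes the three twofold axes cyclically. Section~\ref{sec:bounds} therefore gives Eq.~\eqref{eq:tether} for all fractional C vortices.

\section{Concluding remarks and experimental prospects\label{sec:end}}

We have obtained the ground states of spin-2 interfaces from the energy functional, and from them the complete sets of free vortex connections in Table~\ref{tab:rules}. The rules are not fixed by the bulk phases alone. A $1/3$-quantum vortex crosses a C-FM interface freely at large $c_2$ and is confined at small $c_2$, because the interior of the interface changes. Changes of core structure are also known for magnetic domain walls in spin-1 condensates~\cite{Takeuchi}. Here such a change alters which vortices can pass.

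The results concern static, planar interfaces in mean-field theory without a trap, and Eq.~\eqref{eq:pin} is a model for the lifting of the nematic degeneracy. For the C-FM interface we assumed constant density and a sharp step, and three questions remain open. We have not located the transition between the two regimes, since Eq.~\eqref{eq:threshold} is only sufficient. We have not determined the ground state at intermediate $c_2$. At small $c_2$ we have proved the confinement of fractional vortices, but not a full selection rule.

The simplest test is the UN-BN interface. It needs nematic interactions and a sign change of $q$, which can be controlled by dressing fields~\cite{Gerbier}, and Eq.~\eqref{eq:qrule} holds for any profile $q(z)$. Vortices could be prepared with the methods of Ref.~\cite{Xiao}, applied selectively to the two regions as proposed in Ref.~\cite{Baio}. Around the junction, the relative phase $\chi$ winds by $2\pi(k_2+k_{-2}-2k_0)$, and a spin rotation converts relative phases into measurable populations. A phase vortex passing through the interface should leave $\chi$ locked. A terminating phase vortex or a half-quantum vortex should instead produce a disturbance that extends along the interface to another vortex or to the edge of the cloud.

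\end{document}
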